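\documentclass[a4paper, fleqn]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{que*}{Question}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{On a problem by Katchalski and Lewis concerning partial line transversals to disjoint translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider $n$ pairwise disjoint translates of a convex body in the plane, every three of which are met by a line.
Katchalski and Lewis proved in 1980 that some line misses only a bounded number of the translates, and
conjectured that the bound is $2$. Holmsen (2003) showed that the optimal bound is at least $4$ and at most $22$.

We determine the optimal bound for every $n \geq 250$: it equals $4$. The threshold does not depend on the body.
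The line is obtained from an extremal problem for strips, and the proof tests the hypothesis against two contact
points of the optimal strip. For $n < 250$ we do not determine the exact value, but we lower the bound from $22$ to $16$.
\end{abstract}

\section{Introduction}

Let $K \subset \mathbb R^2$ be a convex body and let $X \subset \mathbb R^2$ be a finite set. We adopt the terminology
of~\cite{Mag17}. The set $X$ has {\it the property $T(K)$} if one line meets all members of the family
\begin{equation*}
  \mathcal F = \{ K + p : p \in X \}.
\end{equation*}
It has {\it the property $T(K, s)$} if all its subsets of size at most $s$ have the property $T(K)$. It is
{\it $K$-separated} if the members of $\mathcal F$ are pairwise disjoint.

For $K$-separated sets, $T(K, 5)$ implies $T(K)$ by a theorem of Tverberg~\cite{Tve89}, while $T(K, 3)$ does not.
One can recover a transversal from $T(K, 3)$ either by enlarging the translates or by discarding some of them.
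The first approach leads to the problem of Gr\"unbaum studied in~\cite{Mag17}. The second one leads to the
following problem of Katchalski and Lewis~\cite{KL80}.

\begin{que*}
What is the least number $e(n)$ such that, for every convex body $K$, every $K$-separated set of $n$ points with the
property $T(K, 3)$ acquires the property $T(K)$ after at most $e(n)$ of its points are deleted?
\end{que*}

Katchalski and Lewis proved that $e(n) \leq 603$ and conjectured that two deletions always suffice.
Tverberg~\cite{Tve91} reduced the upper bound to $108$. Holmsen~\cite{Hol03} reduced it to $22$, and disproved the
conjecture by a family of squares that requires four deletions. For Euclidean disks the conjecture is true, as shown by
Heppes~\cite{Hep07}. For general bodies we know of no improvement on Holmsen's bounds.

In this paper we answer the question for all $n \geq 250$. For smaller $n$ our result is partial: we narrow the gap
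but do not close it.

The extremal formulation of the main proof is modelled on Magazinov~\cite{Mag17}. He encloses $X$ in the ellipse of minimum area, extracts
a few contact points from the optimality condition, and locates the rest of $X$ by applying $T(K, 3)$ to triples that
involve those points. Our argument resembles this scheme, with the ellipse replaced by a strip, which is chosen so that four
exceptional points can be tolerated.

\section{The normalization, the extremal strip and the main results}\label{sec:main}

Throughout Sections~\ref{sec:main}--\ref{sec:all_n}, $X$ is a $K$-separated set of $n \geq 3$ points with the property $T(K, 3)$. Put
\begin{equation*}
  D = K - K, \qquad h(f) = \max_{z \in D} f(z), \qquad \nu(v) = \max_{z \in D} |\det(v, z)|,
\end{equation*}
where $f$ is a linear functional and $v$ is a vector. Being $K$-separated means that $p - q \notin D$ for distinct $p, q \in X$.
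The intervals $f(K + p)$ have length $h(f)$. Hence a non-empty set $X' \subseteq X$ has the property $T(K)$ whenever
\begin{equation}\label{eq:criterion}
  \max_{X'} f - \min_{X'} f \leq h(f) \quad \text{for some } f \neq 0.
\end{equation}

Choose $a, b \in X$ with $\nu(b - a)$ maximal, and move the origin to $a$. Let $y$ be a linear functional with $y(b) = 0$ and $h(y) = 1$.
Let $x$ be the linear functional that takes the values $\pm 1$ at the ends of the chord $D \cap \{ y = 1/4 \}$, with the signs chosen so that $x(b) > 0$.
In the coordinates $(x, y)$ we have
\begin{equation}\label{eq:normal}
  a = (0, 0), \quad b = (L, 0), \quad D \cap \{ y = 1/4 \} = [-1, 1] \times \{ 1/4 \}.
\end{equation}
Determinants and areas are computed in these coordinates. This multiplies $\nu$ by a constant, so it does not affect the choice of $a$ and $b$.
Note that $\nu(b - a) = L$. We also fix a point $(c, 1) \in D$.

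For $s \in \mathbb R$ let $f_s = y - sx$. For $n \geq 5$ define
\begin{equation}\label{eq:psi}
  \Psi(s) = \max \{ f_s(p) - f_s(\bar Q) : p \in X, \; Q \subseteq X, \; \# Q = 5 \},
\end{equation}
where $\bar Q$ is the centroid of $Q$. Thus $\Psi(s)$ is the vertical width of the strip of slope $s$ whose upper side supports $X$
and whose lower side passes through the centroid of the five points with the smallest values of $f_s$.

Our main results are as follows.

\begin{thm}\label{thm:strip}
Let $n \geq 250$. Then $\Psi$ attains its minimum. If $s$ is a minimum point and $f = f_s$, then the set
\begin{equation}\label{eq:Y}
  Y = \{ q \in X : f(q) < \max\nolimits_X f - h(f) \}
\end{equation}
has at most four elements.
\end{thm}

\begin{thm}\label{thm:four}
$e(n) = 4$ for every $n \geq 250$.
\end{thm}

\begin{thm}\label{thm:sixteen}
$e(n) \leq 16$ for every $n$.
\end{thm}

The set $X \setminus Y$ satisfies~\eqref{eq:criterion}, so Theorem~\ref{thm:strip} gives the upper bound in Theorem~\ref{thm:four}.
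It also shows that the missed translates can be taken to lie on one side of the line. That four deletions may be needed is due to
Holmsen~\cite{Hol03}. For completeness we verify an example that works for every $n \geq 16$.

The remaining sections are arranged as follows.

\begin{itemize}
  \item Section~\ref{sec:aux} states the auxiliary lemmas. Sections~\ref{sec:triples}--\ref{sec:high} prove them.
  \item Section~\ref{sec:strip} derives Theorem~\ref{thm:strip} from the optimality condition for $\Psi$.
  \item Section~\ref{sec:all_n} proves Theorem~\ref{thm:sixteen}.
  \item Section~\ref{sec:example} contains the example and completes the proof of Theorem~\ref{thm:four}.
\end{itemize}

\section{Some auxiliary results}\label{sec:aux}

\subsection{Triples and the normalized body}

The property $T(K, 3)$ is used only through the next lemma.

\begin{lem}\label{lem:triple}
Any three distinct points of $X$ can be labelled $p, q, r$ so that
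\begin{equation}\label{eq:middle}
  q - (1 - \tau) p - \tau r \in D \quad \text{for some } \tau \in [0, 1].
\end{equation}
Consequently, with any labelling,
\begin{equation}\label{eq:area}
  |\det(q - p, r - p)| \leq \max \{ \nu(p - q), \nu(q - r), \nu(r - p) \}.
\end{equation}
\end{lem}

\begin{lem}\label{lem:body}
The body $D$ has the following properties.
\begin{itemize}
  \item[(a)] $[-1, 1] \times [-1/4, 1/4] \subseteq D$.
  \item[(b)] If $z \in D$ and $|x(z)| > 1$, then $|y(z)| < 1/4$ and $|x(z)| \leq \frac53 - \frac83 |y(z)|$.
  In particular, $|c| \leq 1$, and $|x| \leq 5/3$ on $D$.
  \item[(c)] The area of $D$ is at least $5/2$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:box}
$X \subset [-1, L + 1] \times [-1, 1]$.
\end{lem}

\begin{rem*}
The inequality $|y| \leq 1$ on $X$ says that $X$ has the property $T(2K)$. This fact is not new; it goes back to Eckhoff (see~\cite{Mag17} for the case of disks).
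\end{rem*}

\subsection{A priori bounds for large sets}

A large separated set has to be long. This restricts both the slope of the extremal strip and the differences of nearby points.

\begin{lem}\label{lem:slope}
Let $n \geq 250$. Then $L \geq 48$, the function $\Psi$ attains its minimum, and every minimum point satisfies $|s| \leq 1/16$.
\end{lem}

\begin{lem}\label{lem:steep}
Let $n \geq 250$. Then every $v \in X - X$ satisfies
\begin{equation*}
  |y(v)| \leq \tfrac{10}{9} \max \{ 1, |x(v)| \}.
\end{equation*}
\end{lem}

\subsection{High vectors}

Given a functional $f$, we call a vector $v \in X - X$ {\it high} if $f(v) > h(f)$. In the next two lemmas
$n \geq 250$ and $f = f_s$ with $|s| \leq 1/16$.

\begin{lem}\label{lem:window}
For every $p \in X$ there are at most two points $q \in X$ such that $p - q$ is high and $|x(p - q)| \leq 1$.
\end{lem}

\begin{lem}\label{lem:star}
Let $o \in X$, and let $v, w$ be high vectors with $x(v) > 1$ and $x(w) < -1$. Then $X$ contains neither the pair
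$\{ o - v, o - w \}$ nor the pair $\{ o + v, o + w \}$.
\end{lem}

\section{Triples and the normalized body: the proofs}\label{sec:triples}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
A transversal contains a point of each of the three translates, and one of these points lies between the other two.
So, for a suitable labelling,
\begin{equation*}
  q + k_2 = (1 - \tau)(p + k_1) + \tau (r + k_3), \qquad k_1, k_2, k_3 \in K, \quad \tau \in [0, 1].
\end{equation*}
The vector $z = q - (1 - \tau) p - \tau r$ equals $(1 - \tau) k_1 + \tau k_3 - k_2$, which belongs to $D$. This proves~\eqref{eq:middle}.
Moreover, $|\det(q - p, r - p)| = |\det(z, r - p)| \leq \nu(r - p)$. Neither side of~\eqref{eq:area} depends on the labelling,
so~\eqref{eq:area} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:body}]
Part (a) follows from~\eqref{eq:normal} and the symmetry $D = -D$.

For part (b), let $z \in D$ and $|x(z)| > 1$. By symmetry we may assume $y(z) \geq 0$. If $y(z) \geq 1/4$, then the segment from $z$ to
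$(\operatorname{sgn} x(z), -1/4)$ meets the line $y = 1/4$ at a point with $|x| > 1$. This contradicts~\eqref{eq:normal}.
Hence $y(z) < 1/4$. In particular, $|c| \leq 1$.

Now put $t = \frac{3}{4(1 - y(z))} \in [3/4, 1)$. The point $tz + (1 - t)(c, 1)$ lies in $D$ and on the line $y = 1/4$. Therefore
$t |x(z)| \leq 1 + (1 - t)|c| \leq 2 - t$, that is,
\begin{equation*}
  |x(z)| \leq \tfrac{2}{t} - 1 = \tfrac53 - \tfrac83 y(z).
\end{equation*}

For part (c), note that $D$ contains the rectangle from (a), of area $1$. It also contains the two triangles erected on the horizontal
sides of this rectangle with apexes $\pm (c, 1)$, each of area $3/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Let $p \in X \setminus \{ a, b \}$. By~\eqref{eq:area} and the choice of $a$ and $b$, we have $L |y(p)| = |\det(b - a, p - a)| \leq L$.
Thus $|y(p)| \leq 1$.

Since $(c, 1) \in D$, the inequalities $\nu(p - a) \leq L$ and $\nu(p - b) \leq L$ give
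\begin{equation*}
  |x(p) - c y(p)| \leq L, \qquad |x(p) - c y(p) - L| \leq L.
\end{equation*}
Hence $0 \leq x(p) - c y(p) \leq L$. It remains to use $|c y(p)| \leq 1$.
\end{proof}

\section{A priori bounds: the proofs}\label{sec:apriori}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
The sets $p + \frac12 D$, $p \in X$, are pairwise disjoint, and each has area at least $5/8$. Suppose that $m$ points of $X$ lie in a
closed vertical strip of width $\ell$. By Lemmas~\ref{lem:body} and~\ref{lem:box}, the corresponding sets lie in a rectangle
of size $(\ell + 5/3) \times 3$. Therefore
\begin{equation}\label{eq:packing}
  m \leq \tfrac{24}{5} \ell + 8.
\end{equation}
Taking $\ell = L + 2$ and $m = n \geq 250$, we get $L \geq 48$.

For $\ell = 49$ the bound~\eqref{eq:packing} gives $m \leq 243$. Apply this to the strips $-1 \leq x \leq 48$ and $L - 48 \leq x \leq L + 1$.
We obtain five-point sets $Q_+, Q_- \subset X$ with $x > 48$ on $Q_+$ and $x < L - 48$ on $Q_-$.
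Substitute into~\eqref{eq:psi} the pair $(a, Q_+)$ if $s \geq 0$, and the pair $(b, Q_-)$ if $s \leq 0$. In both cases
\begin{equation*}
  \Psi(s) \geq 48 |s| - 1.
\end{equation*}
The function $\Psi$ is continuous, so it attains its minimum. Since $\Psi(0) \leq 2$, every minimum point satisfies $48 |s| \leq 3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steep}]
We always have $|y(v)| \leq 2$, so we may assume that $|x(v)| \leq 2$ and $v \neq 0$. Write $v = p - q$ with $p, q \in X$.
Let $R$ be the largest of the four horizontal distances between a point of $\{ p, q \}$ and a point of $\{ a, b \}$.
Then $R \geq L/2 \geq 24$. Replacing $v$ by $-v$ if necessary, assume that $R = |x(p - o)|$, where $o \in \{ a, b \}$.
The points $p, q, o$ are distinct.

By Lemma~\ref{lem:body}, every vector $u$ satisfies $\nu(u) \leq |x(u)| + \frac53 |y(u)|$. As $y(o) = 0$, we get
\begin{equation*}
  \nu(p - o) \leq R + \tfrac53, \qquad \nu(q - o) \leq R + \tfrac53, \qquad \nu(v) \leq 2 + \tfrac{10}{3} < R.
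\end{equation*}
On the other hand, $|\det(p - o, v)| \geq R |y(v)| - |x(v)|$. Now~\eqref{eq:area} yields
\begin{equation*}
  |y(v)| \leq 1 + \frac{5/3 + |x(v)|}{24} \leq \frac{10}{9} \max \{ 1, |x(v)| \},
\end{equation*}
as required.
\end{proof}

\section{High vectors: the proofs}\label{sec:high}

Since $h(f) \geq f(c, 1) \geq 1 - |s|$, every high vector $v$ satisfies
\begin{equation}\label{eq:high}
  y(v) = f(v) + s x(v) > 1 - \frac{1 + |x(v)|}{16}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Let $q$ be as in the statement. By~\eqref{eq:high} and Lemma~\ref{lem:steep},
\begin{equation*}
  \tfrac78 < y(p - q) \leq \tfrac{10}{9}.
\end{equation*}
Thus the $y$-coordinates of two such points differ by less than $17/72 < 1/4$. The difference of the two points is not in $D$.
By Lemma~\ref{lem:body}(a), their $x$-coordinates differ by more than $1$. An interval of length $2$ cannot contain three numbers
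with all mutual distances greater than $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Suppose that $X$ contains one of the two pairs, and apply~\eqref{eq:middle} to this pair together with $o$.
Since $D = -D$, for some $\tau \in [0, 1]$ the body $D$ contains one of the vectors
\begin{equation}\label{eq:three_options}
  (1 - \tau) v + \tau w, \qquad v - \tau w, \qquad w - \tau v.
\end{equation}
The first vector is not in $D$, because the value of $f$ on it exceeds $h(f)$. The other two cases differ by a change of the sign of $x$,
which does not affect the estimates used below. So assume that $z = v - \tau w \in D$.

We have $x(z) = x(v) + \tau |x(w)| \geq x(v) > 1$. By Lemma~\ref{lem:body}(b),
\begin{equation}\label{eq:z_upper}
  x(z) \leq \tfrac53 - \tfrac83 |y(z)|.
\end{equation}
In particular, $x(v) \leq 5/3$, so~\eqref{eq:high} gives $y(v) > 5/6$. By Lemma~\ref{lem:steep},
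\begin{equation*}
  \tau |x(w)| \geq \tfrac{9}{10} \tau y(w) = \tfrac{9}{10} \bigl( y(v) - y(z) \bigr) > \tfrac34 - \tfrac{9}{10} |y(z)|.
\end{equation*}
Therefore $x(z) > \frac74 - \frac{9}{10} |y(z)|$, which contradicts~\eqref{eq:z_upper}.
\end{proof}

\section{Contact points of the extremal strip: proof of Theorem~\ref{thm:strip}}\label{sec:strip}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
By Lemma~\ref{lem:slope}, a minimum point $s$ exists and $|s| \leq 1/16$. Hence Lemmas~\ref{lem:window} and~\ref{lem:star} apply to $f = f_s$.
Suppose that $\# Y \geq 5$.

\smallskip
\noindent{\bf Step 1. The optimality condition.}
By~\eqref{eq:psi}, $\Psi$ is the maximum of finitely many affine functions of $s$. The function indexed by $(p, Q)$ has derivative
$x(\bar Q) - x(p)$. Call $(p, Q)$ {\it active} if it attains the maximum at our value of $s$.
At a minimum point the active functions cannot all be strictly decreasing, and they cannot all be strictly increasing.
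So there are active pairs $(p, Q)$ and $(p', Q')$ with
\begin{equation}\label{eq:balance}
  x(p) \leq x(\bar Q), \qquad x(p') \geq x(\bar Q').
\end{equation}
The contact points $p$ and $p'$, which may coincide, both maximize $f$ on $X$. Hence $p - q$ and $p' - q$ are high for every $q \in Y$.
Each of $Q$ and $Q'$ consists of five points with the smallest values of $f$. Since $\# Y \geq 5$, we have $Q, Q' \subseteq Y$.

\smallskip
\noindent{\bf Step 2. Bounds for $Y$ on the left and on the right.}
We claim that some $q^+ \in Q$ satisfies $x(q^+) > x(p) + 1$. Otherwise the five numbers $x(q) - x(p)$, $q \in Q$, are all at most $1$.
By Lemma~\ref{lem:window}, at least three of them are less than $-1$. Then their sum is negative, contrary to~\eqref{eq:balance}.

Apply Lemma~\ref{lem:star} with $o = p$ and $w = p - q^+$. It shows that no $q \in Y$ has $x(p - q) > 1$.
The symmetric argument applies to $p'$ and $Q'$. Thus
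\begin{equation}\label{eq:range}
  x(p) - 1 \leq x(q) \leq x(p') + 1 \quad \text{for every } q \in Y.
\end{equation}

\smallskip
\noindent{\bf Step 3. Counting.}
Let $q \in Y$. By Lemma~\ref{lem:star} with $o = q$, the inequalities $x(p' - q) > 1$ and $x(p - q) < -1$ cannot both hold.
Together with~\eqref{eq:range}, this gives
\begin{equation*}
  |x(p' - q)| \leq 1 \quad \text{or} \quad |x(p - q)| \leq 1.
\end{equation*}
By Lemma~\ref{lem:window}, each alternative holds for at most two points of $Y$. Hence $\# Y \leq 4$, a contradiction.
\end{proof}

\section{Families of arbitrary size: proof of Theorem~\ref{thm:sixteen}}\label{sec:all_n}

Here we keep $y$, but use a different first coordinate. Let $z_0$ be the point where the ray from the origin through $b$ leaves $D$.
Let $\xi$ be a linear functional with $\xi(z_0) = h(\xi) = 1$. In the coordinates $(\xi, y)$ we have
$(1, 0) \in D \subseteq [-1, 1]^2$, and $(\gamma, 1) \in D$ for some $\gamma \in [-1, 1]$. Consequently,
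\begin{equation}\label{eq:rhombus}
  \{ |\xi - \gamma y| + |y| \leq 1 \} \subseteq D.
\end{equation}
For a finite set $P$ put $\sigma(P) = \max_P \xi - \min_P \xi$ and $\delta(P) = \max_P y - \min_P y$.

\begin{lem}\label{lem:five}
Every five-point set $P \subseteq X$ satisfies $\sigma(P) + \delta(P) > 2$.
\end{lem}

\begin{proof}
First take a triple $S \subseteq P$ and order it by the value of $\xi - \gamma y$. Let $t_1, t_2$ be the increments of $y$ in its two steps.
By~\eqref{eq:rhombus}, the increment of $\xi - \gamma y$ in step $i$ exceeds $1 - |t_i|$. Hence
\begin{equation*}
  \sigma(P) \geq \sigma(S) > 2 - |t_1| - |t_2| + \gamma (t_1 + t_2) \geq 2 - 2 \delta(S),
\end{equation*}
because $|t_1| + |t_2| + |t_1 + t_2| = 2 \delta(S)$. So $\delta(S) > 1 - \sigma(P)/2$.
Now order $P$ by $y$, and add these inequalities for the first three and the last three points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sixteen}]
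The statement is trivial for $n \leq 17$, so let $n \geq 18$. Put $g_s = y - s \xi$, and call $v \in X - X$ {\it $s$-high} if $g_s(v) > h(g_s)$.
Since $\pm (1, 0) \in D$, every $s$-high vector satisfies
\begin{equation}\label{eq:s_high}
  y(v) > |s| + s \xi(v).
\end{equation}
Call an $s$-high vector {\it right} if $\xi(v) > 1$, and {\it left} if $\xi(v) < -1$.
If $v$ is right and $w$ is left, then none of the vectors~\eqref{eq:three_options} lies in $D$: the first has $g_s > h(g_s)$, and the
other two have $|\xi| > 1$. By Lemma~\ref{lem:triple}, we conclude the following.
\begin{itemize}
  \item[($*$)] Fix $o \in X$ and $s$. The vectors $o - q$, $q \in X$, do not include both a right and a left vector.
  The same is true of the vectors $p - o$, $p \in X$.
\end{itemize}

Let $P_s$ be the set of points of $X$ at which $g_s$ is at least its ninth largest value on $X$, counted with multiplicity.
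Define $Q_s$ likewise, using the ninth smallest value. Suppose that for some $s$ the ninth largest value exceeds the ninth smallest
by at most $h(g_s)$. Then deleting eight points at each end leaves a set satisfying~\eqref{eq:criterion}, and we are done.
So assume that all vectors in $P_s - Q_s$ are $s$-high, for every $s$. We will reach a contradiction.

Let $A$ be the set of those $s$ for which at least five points $p \in P_s$ have no left vector $p - q$, $q \in X$.
Define $B$ in the same way with right vectors. By ($*$) and $\# P_s \geq 9$, we have $A \cup B = \mathbb R$.
Both sets are closed, since ``$p \in P_s$'' is a closed condition on $s$ and ``$p - q$ is $s$-high'' is an open one.
By~\eqref{eq:s_high} and $|y(v)| \leq 2$, there are no left vectors for $s = -2$ and no right vectors for $s = 2$.
Thus $A$ and $B$ are non-empty, and there exists $s \in A \cap B$.

Fix this $s$. By ($*$) and $\# Q_s \geq 9$, there is a five-point set $Q \subseteq Q_s$ such that $P_s - Q$ either contains no right vector
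or contains no left vector. In the first case take five points of $P_s$ witnessing $s \in A$, and in the second case five points witnessing $s \in B$.
Call this set $P$. Then all vectors of $P - Q$ are $s$-high and satisfy $|\xi| \leq 1$. Hence
\begin{equation*}
  \sigma(P) + \sigma(Q) \leq 2.
\end{equation*}
By~\eqref{eq:s_high}, $y > 0$ on $P - Q$. As $|y| \leq 1$ on $X$, it follows that $\delta(P) + \delta(Q) < 2$.
These two inequalities contradict Lemma~\ref{lem:five}.
\end{proof}

\section{Four deletions may be needed}\label{sec:example}

\begin{prop}\label{prop:example}
$e(n) \geq 4$ for every $n \geq 16$.
\end{prop}

Together with Theorem~\ref{thm:strip}, this proves Theorem~\ref{thm:four}.

\begin{proof}
Let $\varepsilon > 0$ be small. Consider the {\it upper} and {\it lower} unit squares
\begin{align*}
  U(\alpha, u) & = [\alpha - \tfrac12, \alpha + \tfrac12] \times [\varepsilon u, \varepsilon u + 1], \\
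  V(\beta, v) & = [\beta - \tfrac12, \beta + \tfrac12] \times [\varepsilon v - 1, \varepsilon v].
\end{align*}
The family consists of three parts.
\begin{itemize}
  \item Two {\it clusters}, one for each $m \in \{ -101, 99 \}$:
  \begin{equation*}
    U(m, -1), \quad V(m + \tfrac34, -3), \quad U(m + \tfrac32, 3), \quad V(m + \tfrac94, 1).
  \end{equation*}
  \item Eight {\it outer} squares: $U(\pm 104, -4)$, $U(\pm 106, -4)$, $V(\pm 108, 4)$, $V(\pm 110, 4)$.
  \item A further $n - 16$ axis-parallel unit squares centred at $(112, 0), (114, 0), \ldots$
\end{itemize}
Only consecutive squares of a cluster have overlapping horizontal projections, and such pairs have $u > v$. So the squares are pairwise disjoint.

If the line $y = \varepsilon(t + sx)$ meets $U(\alpha, u)$, then $t + s\alpha + |s|/2 \geq u$. If it meets $V(\beta, v)$, then $t + s\beta - |s|/2 \leq v$.
Hence it can meet both only if
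\begin{equation}\label{eq:pair}
  u - v \leq sd + |s|, \quad \text{where } d = \alpha - \beta.
\end{equation}
Conversely, suppose that $s$ satisfies~\eqref{eq:pair} for all upper--lower pairs of a subfamily. Then some $t$ satisfies all the preceding
inequalities for this subfamily. For small $\varepsilon$ the resulting line meets all its members, including those centred on the axis.

\smallskip
\noindent{\bf Every three squares have a transversal.}
A triple contains at most two upper--lower pairs. Inequality~\eqref{eq:pair} holds for large $|s|$ if $|d| < 1$ or $sd \geq 0$.
So it remains to consider two pairs, one with $d \geq 1$ and one with $d \leq -1$. They have a square $S$ in common.

If $S$ is an outer square, then both pairs have $u < v$, and $s = 0$ works.
If $S$ lies in a cluster, take $s = \pm 1/30$, with the sign chosen so that $sd > 0$ for all partners of $S$ on the other side of the vertical axis.
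For those partners $|d| \geq 197$ and $u - v \leq 6$, so~\eqref{eq:pair} holds. Partners on the same side with $|d| \geq 1$
have $|d| \leq 12$ and $u - v \leq -1$, so~\eqref{eq:pair} holds for them as well.

There are finitely many triples, so one value of $\varepsilon$ serves them all.

\smallskip
\noindent{\bf Every line misses at least four squares.}
A vertical line meets at most two squares. For any other line it suffices to find four disjoint pairs that violate~\eqref{eq:pair}.

If $|s| \leq 1$, take the first two and the last two squares of each cluster. These pairs have $u - v = 2$ and $sd + |s| \leq 7/4$.

If $s > 1$, match the four upper squares to the left of the vertical axis with the four lower squares to the right of it.
These pairs have $u - v \geq -8$ and $sd + |s| \leq -196$. If $s < -1$, interchange left and right.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Hep07}
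A.~Heppes, Proof of the Katchalski--Lewis transversal conjecture for $T(3)$-families of congruent discs,
{\it Discrete Comput. Geom.} {\bf 38} (2007), 289--304.

\bibitem{Hol03}
A.~Holmsen, New bounds on the Katchalski--Lewis transversal problem,
{\it Discrete Comput. Geom.} {\bf 29} (2003), 395--408.

\bibitem{KL80}
M.~Katchalski, T.~Lewis, Cutting families of convex sets,
{\it Proc. Amer. Math. Soc.} {\bf 79} (1980), 457--461.

\bibitem{Mag17}
A.~Magazinov, On a conjecture by Eckhoff and Dolnikov concerning line transversals to Euclidean disks,
arXiv preprint, October 2017.

\bibitem{Tve89}
H.~Tverberg, Proof of Gr\"unbaum's conjecture on common transversals for translates,
{\it Discrete Comput. Geom.} {\bf 4} (1989), 191--203.

\bibitem{Tve91}
H.~Tverberg, On geometric permutations and the Katchalski--Lewis conjecture on partial transversals for translates,
{\it DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} {\bf 6} (1991), 351--361.

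\end{thebibliography}

\end{document}
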